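\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}

\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}

\title{On the equilibria of spatial systems of cities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much geometry is needed to pin down the equilibrium of a system of cities with endogenous commuting areas? We give a short proof of the existence and uniqueness theorem of Lanzara and Santacesaria. The proof takes no derivatives. It uses Brouwer's theorem and one elementary comparison between the center of a commuting area and its fringe. We recover the existence statement in full, and uniqueness on every compact set of feasible Voronoi weights, as in the original argument. We also remove the restriction to compact sets for all parameter values at which this is possible. Counterexamples show that the qualifications that remain cannot be dropped.
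\end{abstract}

\noindent JEL-Classification: C62, F10, R12, R13

\section{Introduction}

When do geography and technology determine the sizes of a given set of cities? For regions with fixed borders, \cite{allen2014} answer this question by comparing agglomeration and dispersion forces. \cite{lanzara2025}, henceforth LS, let workers choose where to commute, so that borders move with real wages. Their main result (Theorem 1) is that an equilibrium with a prescribed set of business districts exists if commuting is costly enough, and that it is unique if, in addition, dispersion forces dominate.

The proof in LS, the only one of which we are aware, rests on four technical lemmas. It finds the exact rate at which aggregate amenities decay with the cost of commuting, differentiates integrals over moving domains, and bounds a Jacobian border by border. It then appeals to the uniqueness theorem of \cite{allen2024}.

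In this paper, we replace these steps with one observation: each business district has a fixed core, whose residents live closer to it than any commuter who might switch to another district. The core keeps aggregate amenities from decaying exponentially, which is enough for existence. It also outweighs the switching commuters, uniformly in the cost of commuting, which is enough for uniqueness. We start from the equilibrium conditions and use none of the results of LS.

The uniqueness claim needs care. The proof in LS gives uniqueness within a closed set of Voronoi weights chosen in advance, and LS note that their thresholds depend on this set. The proof also uses a bound on the speed of borders that is not among the listed assumptions. We show that the claim is false if either qualification is simply omitted. We prove it with these qualifications, and we remove the first one for all parameter values at which it can be removed.

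Several ingredients come from earlier work. The equation for the Voronoi weights, its treatment as a fixed point problem, and the use of a fixed ball inside each commuting area are due to LS, who build on \cite{lanzara2023}. The reduction of the goods market under symmetric trade costs is that of \cite{allen2014}; we include a short derivation. Our norm is Hilbert's projective metric in logarithms \citep{birkhoff1957}, which \cite{cao2026} apply to gravity models with fixed regions. Our treatment of the price index is the standard argument linking order-preserving and nonexpansive maps \citep{crandall1980}, and our lower bound on amenities is the usual first step of Laplace's method. Finally, \cite{achdou2022} use Brouwer's theorem in a related model with finitely many workplaces and a continuum of residences, but without costly trade or increasing returns.

\section{The model of an urban system}

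\subsection{Setup}

We recall the model of LS. A mass $L>0$ of agents lives in a bounded, open, connected set $\X\subset\R^2$. They work at business districts $\Y^*=\{y_1,\dots,y_n\}\subset\X$, with $n\ge2$. Other potential sites play no role, so we write $n$ for the $n^*$ of LS. The parameters are the elasticity of substitution $\sigma>1$, the productivity spillover $\alpha>-1$, and the amenity spillover $\beta<0$. We set $\theta=-1/\beta>0$ and write $|S|$ for the area of a set $S$.

\paragraph{Prices and market clearing.} District $y_i$ employs $L_i$ workers at wage $w_i$ and sells its variety at the factory-gate price $p_i$. With exogenous productivities $\bar A_i$ and iceberg trade costs $T_{ij}$, wages and price indices satisfy
\begin{equation}\label{eq:prices}
w_i=p_i\bar A_iL_i^{\alpha},\qquad P_i^{1-\sigma}=\sum_j(T_{ji}p_j)^{1-\sigma}.
\end{equation}
The market for each variety clears when
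\begin{equation}\label{eq:goods}
w_iL_i=\sum_j\left(T_{ij}p_i/P_j\right)^{1-\sigma}w_jL_j .
\end{equation}

\paragraph{Welfare.} Let $\ell$ be the density of residents, $\bar b$ the exogenous amenity, and $D$ the cost of commuting. Living at $x$ and working at $y_i$ yields utility $\bar b(x)\ell(x)^{\beta}w_i/(D(x,y_i)P_i)$.

\paragraph{Restrictions on the geography.} The distance to $y_i$ is a continuous function $d_i\colon\R^2\to[0,\infty)$ that vanishes exactly at $y_i$.\footnote{Positivity away from $y_i$ is implicit in LS, whose Lemma B.2 bounds $d_i$ away from zero outside a ball around $y_i$.} The next three assumptions are those of LS.

\begin{assumption}\label{ass:1}
The function $\bar b$ is measurable with $0<\bar b_{min}\le\bar b\le\bar b_{max}$. Also, $\bar A_i>0$ and $1\le T_{ij}=T_{ji}\le T_{max}$.
\end{assumption}

\begin{assumption}\label{ass:2}
$D(x,y_i)=e^{\delta d_i(x)}$, with $\delta>0$.
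\end{assumption}

\begin{assumption}\label{ass:3}
The distances (a) are admissible in the sense of \cite{geiss2013}, (b) satisfy $d_i(x)\le d_i(y_j)+d_j(x)$, and (c) are such that, near $y_i$, $d_i$ lies between two positive multiples of the Euclidean distance to $y_i$.
\end{assumption}

Admissibility asks that, for $i\ne j$, the area of $\{d_i-d_j<c\}$ within any bounded open set rise continuously with $c$ from zero to the full area. We use only the consequence that the level sets of $d_i-d_j$ have area zero. We do not use (c).

\paragraph{Commuting patterns.} A resident of $x$ minimizes $d_i(x)-\lambda_i$ over $i$, where
\begin{equation}\label{eq:weights}
\delta\lambda_i=\log(w_i/P_i)
\end{equation}
defines the \emph{Voronoi weights}. The commuting area of $y_i$ and its aggregate amenity are
\[
\Omega_i(\lambda)=\{x\in\X: d_i(x)-\lambda_i<d_j(x)-\lambda_j\ \text{ for all } j\neq i\},
\]
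\[
B_i(\lambda)=\bigg(\int_{\Omega_i(\lambda)}\big(\bar b\,e^{-\delta d_i}\big)^{\theta}\,\d x\bigg)^{1/\theta}.
\]
Only differences of weights matter. We therefore regard vectors as elements of the normed space
\[
E=\R^n/\R(1,\dots,1),\qquad \|z\|=\max_iz_i-\min_iz_i .
\]
All commuting areas have positive area exactly when $\lambda$ lies in
\[
\Lambda=\{\lambda\in E:\lambda_j-\lambda_i<d_j(y_i)\ \text{ for all } i\ne j\},
\]
which is an open neighborhood of $0$. Indeed, for $\lambda\in\Lambda$ the open set $\Omega_i(\lambda)$ contains $y_i$, while $\lambda_j-\lambda_i\ge d_j(y_i)$ makes it empty by Assumption \ref{ass:3}(b).

For uniqueness only, we need borders to move at a finite speed.

\begin{assumption}\label{ass:4}
There is $K$ such that $|\Omega_i(\lambda)\triangle\Omega_i(\lambda')|\le K\|\lambda-\lambda'\|$ for all $i$ and all $\lambda,\lambda'$ in some neighborhood of $0$.
\end{assumption}

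The proof of Lemma B.5 in LS takes for granted a uniform bound on the integral of the normal speed along each border. Assumption \ref{ass:4} is the integrated form of that bound, required only near $\lambda=0$. It holds for the Euclidean distance (Appendix \ref{app:tools}).

\paragraph{Equilibrium.} Free mobility equalizes utility at some level $V>0$, so that $\ell=\big(\bar b\,e^{-\delta d_i}w_i/(VP_i)\big)^{\theta}$ on $\Omega_i(\lambda)$. Labor market clearing, $L_i=\int_{\Omega_i}\ell\,\d x$, and the population constraint then read
\begin{equation}\label{eq:welfare}
B_i(\lambda)\frac{w_i}{P_i}L_i^{\beta}=V,\qquad\sum_iL_i=L .
\end{equation}
Thus a \emph{$\Y^*$-centric equilibrium} amounts to positive numbers $p_i,P_i,w_i,L_i,V$ and weights $\lambda$ satisfying \eqref{eq:prices}--\eqref{eq:welfare}. We fix the num\'eraire by $p_1=1$.

\section{Existence and uniqueness of equilibria}

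We first reduce the model to one equation in $E$, then state the theorem, and then discuss its proof and scope. We use the composite parameters
\begin{align*}
\kappa_1&=1-(\sigma-1)\alpha, & \gamma_1&=\kappa_1-\sigma\beta,\\
\kappa_2&=1+\sigma\alpha, & \gamma_2&=\kappa_2+(\sigma-1)\beta,
\end{align*}
where $\gamma_1$ and $\gamma_2$ are as in LS. For $\lambda\in\Lambda$ we write $m_i(\lambda)=\log B_i(\lambda)$, keeping in mind that $m$ depends on $\delta$.

\subsection{An equation for the Voronoi weights}

The following is a logarithmic form of Proposition 1 in LS. It records the only properties of trade that we need.

\begin{proposition}\label{prop:eq}
Under Assumptions \ref{ass:1}--\ref{ass:3}, there is a bounded map $H\colon E\to E$, independent of $\delta$ and satisfying $\|H(z)-H(z')\|\le\|z-z'\|$, with the following property. The $\Y^*$-centric equilibria correspond one-to-one, through their weights, to the solutions $\lambda\in\Lambda$ of
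\begin{equation}\label{eq:main}
\gamma_1\delta\lambda+\kappa_1m(\lambda)=H\big(\gamma_2\delta\lambda+\kappa_2m(\lambda)\big).
\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{app:eq}.
\end{proof}

\subsection{$\Y^*$-centric equilibrium}

\begin{theorem}\label{theo:main}
Let Assumptions \ref{ass:1}--\ref{ass:3} hold, let $\gamma_1\ne0$, and let $\Lambda^c\subset\Lambda$ be any compact neighborhood of $0$.
\begin{enumerate}[a)]
\item For all sufficiently large $\delta$, there is a $\Y^*$-centric equilibrium with weights in $\Lambda^c$.
\item If $|\gamma_2/\gamma_1|<1$ and Assumption \ref{ass:4} holds, then for all sufficiently large $\delta$ there is exactly one such equilibrium.
\item If, in addition to the hypotheses of b), $\alpha\le1/(\sigma-1)$, then for all sufficiently large $\delta$ there is exactly one $\Y^*$-centric equilibrium, with no restriction on the weights.
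\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Parts a) and b) are Theorem 1 of LS in the form established there. The closed sets used in that proof, $\Lambda^k=\{\lambda:\lambda_j-\lambda_i\le k\,d_j(y_i)\text{ for all }i\ne j\}$ with $0<k<1$, are compact neighborhoods of $0$ in $E$, so each can serve as $\Lambda^c$. Part c) goes beyond that proof.

\subsection{Discussion}

\subsubsection{Comparison with the original proof}

In \eqref{eq:main}, the weights are multiplied by $\delta$ and the amenities are not. Hence existence requires only that $m=o(\delta)$, and uniqueness requires only a Lipschitz constant for $m$ that does not grow with $\delta$. Both facts follow from the single inequality \eqref{eq:core} below.

LS instead prove that $B_i$ has exact order $\delta^{2\beta}$ and that its semielasticities tend to zero. These finer facts are what call for Assumption \ref{ass:3}(c), explicit integration and shape derivatives. Further, because $H$ is nonexpansive, two equilibria can be compared by subtracting their equations. This replaces the Jacobian estimate, the count of neighboring districts and the theorem of \cite{allen2024}. Working in $E$ also removes the change of variables that absorbs $V$, which is undefined when $\alpha+\beta=0$.

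\subsubsection{The scope of uniqueness}

Since $\gamma_1+\gamma_2=2+\alpha-\beta>0$ and $\gamma_1-\gamma_2=-(2\sigma-1)(\alpha+\beta)$, the condition $|\gamma_2/\gamma_1|<1$ is equivalent to $\alpha+\beta<0$, and it implies $\gamma_1>0$. The next result, which is not used in the proof of Theorem \ref{theo:main}, shows that part b) needs both $\Lambda^c$ and Assumption \ref{ass:4}.

\begin{proposition}\label{prop:sharp}
Let $n=2$ and $|\gamma_2/\gamma_1|<1$.
\begin{enumerate}[a)]
\item If $\alpha>1/(\sigma-1)$, every geography satisfying Assumptions \ref{ass:1}--\ref{ass:3} has at least three $\Y^*$-centric equilibria for all sufficiently large $\delta$.
\item If $\alpha>0$, there is a geography satisfying Assumptions \ref{ass:1}--\ref{ass:3}, with Lipschitz distances, such that any neighborhood of $0$ contains the weights of at least three equilibria for all sufficiently large $\delta$.
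\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:sharp}.
\end{proof}

By part a), the range of $\alpha$ in Theorem \ref{theo:main}c) cannot be enlarged, even for Euclidean distances. With strong increasing returns, a district can stay very small because its real wage is low, and have a low real wage because it is very small. This case includes the values $\alpha=0.2$, $\beta=-0.3$, $\sigma=9$ discussed in LS.

\section{Concluding remarks}

We have shown that existence and uniqueness in a spatial system of cities follow from a crude bound on amenities and the nonexpansiveness of the price index. The shape of the borders enters only through the area that they sweep. Two questions remain open here: whether Assumption \ref{ass:4} can be dropped when $\alpha\le0$, and how many equilibria with very small districts there are when $n>2$ and $\alpha>1/(\sigma-1)$.

\begin{thebibliography}{99}

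\bibitem[Achdou et~al.(2022)]{achdou2022}
Achdou, Y., G. Carlier, Q. Petit, and D. Tonon (2022). A simple city equilibrium model with an application to teleworking. arXiv:2207.12729.

\bibitem[Allen and Arkolakis(2014)]{allen2014}
Allen, T. and C. Arkolakis (2014). Trade and the topography of the spatial economy. \emph{Quarterly Journal of Economics} 129(3), 1085--1140.

\bibitem[Allen et~al.(2024)]{allen2024}
Allen, T., C. Arkolakis, and X. Li (2024). On the equilibrium properties of spatial models. \emph{American Economic Review: Insights} 6(4), 472--489.

\bibitem[Birkhoff(1957)]{birkhoff1957}
Birkhoff, G. (1957). Extensions of Jentzsch's theorem. \emph{Transactions of the American Mathematical Society} 85, 219--227.

\bibitem[Cao and Wang(2026)]{cao2026}
Cao, Z. and S. Wang (2026). Hilbert elasticity. arXiv:2612.40982.

\bibitem[Crandall and Tartar(1980)]{crandall1980}
Crandall, M.~G. and L. Tartar (1980). Some relations between nonexpansive and order preserving mappings. \emph{Proceedings of the American Mathematical Society} 78, 385--390.

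\bibitem[Gei{\ss} et~al.(2013)]{geiss2013}
Gei{\ss}, D., R. Klein, R. Penninger, and G. Rote (2013). Optimally solving a transportation problem using Voronoi diagrams. \emph{Computational Geometry} 46(8), 1009--1016.

\bibitem[Lanzara and Santacesaria(2023)]{lanzara2023}
Lanzara, G. and M. Santacesaria (2023). Market areas in general equilibrium. \emph{Journal of Economic Theory} 211, 105675.

\bibitem[Lanzara and Santacesaria(2025)]{lanzara2025}
Lanzara, G. and M. Santacesaria (2025). On spatial systems of cities. arXiv:2504.21819.

\end{thebibliography}

\appendix
\numberwithin{equation}{section}

\section{Mathematical Tools}\label{app:tools}

\paragraph{Brouwer's theorem.} A continuous map from a closed ball of a finite-dimensional normed space into itself has a fixed point.

\paragraph{Euclidean tessellations.} We check Assumption \ref{ass:4} for the Euclidean distance. Take coordinates $(\xi,\zeta)$ with $y_i=(-r/2,0)$ and $y_j=(r/2,0)$. For $|c|\le r/2$,
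\[
\{d_i-d_j<c\}=\Big\{\xi<\tfrac c2\sqrt{1+4\zeta^2/(r^2-c^2)}\Big\}.
\]
The bound on $\xi$ is Lipschitz in $c$, uniformly for bounded $\zeta$. So changing $c$ to $c'$ alters this region, within $\X$, by a set of area $O(|c-c'|)$. Each $\Omega_i(\lambda)$ is the intersection of $\X$ with $n-1$ such regions, with $c=\lambda_i-\lambda_j$, and the claim follows.

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:eq}}\label{app:eq}

\begin{proof}
Suppose that \eqref{eq:prices} holds, and set $h_i=w_iL_i(p_iP_i)^{\sigma-1}$. As $T$ is symmetric, \eqref{eq:goods} can be written
\[
h_i=\sum_j(T_{ji}p_j/P_i)^{1-\sigma}h_j .
\]
The coefficients are positive and sum to one. Looking at a largest $h_i$, we see that \eqref{eq:goods} holds if and only if all the $h_i$ are equal.

Let $q,\pi,l,a\in E$ be the logarithms of $(p_i),(P_i),(L_i),(\bar A_i)$. By \eqref{eq:weights}, $\log w=\delta\lambda+\pi$. The wage equation, the equality of the $h_i$, and the equality of welfare across districts become, in $E$,
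\begin{equation}\label{eq:linear}
\delta\lambda+\pi=q+a+\alpha l,\qquad
\delta\lambda+l+(\sigma-1)q+\sigma\pi=0,\qquad
\delta\lambda+m+\beta l=0,
\end{equation}
where $m=m(\lambda)$. With $\nu=(2\sigma-1)\beta$, the unique solution of this linear system in $(l,q,\pi)$ is
\begin{equation}\label{eq:solved}
\begin{gathered}
\beta l=-\delta\lambda-m,\\
\nu q=\gamma_2\delta\lambda+\kappa_2m-\sigma\beta a,\qquad
\nu\pi=\gamma_1\delta\lambda+\kappa_1m+(\sigma-1)\beta a .
\end{gathered}
\end{equation}
Write the price index in \eqref{eq:prices} as $\pi=Q(q)$. By \eqref{eq:solved}, this is equation \eqref{eq:main} with
\[
H(z)=\nu\,Q\big((z-\sigma\beta a)/\nu\big)-(\sigma-1)\beta a .
\]

Conversely, let $\lambda\in\Lambda$ solve \eqref{eq:main}. Then \eqref{eq:solved}, $\sum_iL_i=L$ and $p_1=1$ determine $(L_i)$ and $p$, and \eqref{eq:prices} determines $w$ and $P$. By \eqref{eq:main}, $\log P$ is the $\pi$ of \eqref{eq:solved}, so \eqref{eq:linear} holds. Its three equations say that the weights of $(w,P)$ equal $\lambda$ in $E$, that \eqref{eq:goods} holds, and that \eqref{eq:welfare} holds for exactly one $V$.

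Finally, as a map on $\R^n$, $Q$ preserves order and commutes with the addition of constants. Hence every coordinate of $Q(q)-Q(q')$ lies between $\min_j(q_j-q_j')$ and $\max_j(q_j-q'_j)$, and so $\|Q(q)-Q(q')\|\le\|q-q'\|$. Also $P_i\le T_{max}P_j$ for all $i,j$, so $\|Q(q)\|\le\log T_{max}$. Therefore $H$ is nonexpansive and bounded.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{app:main}

We need one lemma.

\begin{lemma}\label{lemma:core}
Let Assumptions \ref{ass:1}--\ref{ass:3} hold.
\begin{enumerate}[a)]
\item The map $m$ is continuous on $\Lambda$, and $m/\delta\to0$ uniformly on $\Lambda^c$ as $\delta\to\infty$.
\item Under Assumption \ref{ass:4}, there are a neighborhood of $0$ and a constant $C$, both independent of $\delta$, such that $\|m(\lambda)-m(\lambda')\|\le C\|\lambda-\lambda'\|$ on that neighborhood.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence, since the level sets of $d_i-d_j$ have area zero.

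Fix $i$. The strict inequalities defining $\Omega_i(\lambda)$ hold at $y_i$, with a uniform margin for $\lambda$ in the compact set $\Lambda^c$. So some open disc $N$ around $y_i$ lies in $\Omega_i(\lambda)$ for all $\lambda\in\Lambda^c$. For every $\varepsilon>0$, the \emph{core} $N_\varepsilon=\{x\in N:d_i(x)<\varepsilon\}$ has positive area, and
\begin{equation}\label{eq:core}
\big(\bar b_{min}e^{-\delta\varepsilon}\big)^{\theta}|N_\varepsilon|\;\le\;B_i(\lambda)^{\theta}\;\le\;\bar b_{max}^{\theta}|\X|,\qquad\lambda\in\Lambda^c .
\end{equation}
Thus $|m_i|\le\delta\varepsilon+C_\varepsilon$ on $\Lambda^c$, with $C_\varepsilon$ independent of $\delta$. As $\varepsilon$ is arbitrary, a) follows.

For b), take $\varepsilon=\inf_{\X\setminus N}d_i>0$. If $\lambda,\lambda'\in\Lambda^c$, the set $S=\Omega_i(\lambda)\triangle\Omega_i(\lambda')$ is disjoint from $N$, so $d_i\ge\varepsilon$ on $S$. By \eqref{eq:core},
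\[
\theta\,|m_i(\lambda)-m_i(\lambda')|
\le\frac{|B_i(\lambda)^\theta-B_i(\lambda')^\theta|}{\min\{B_i(\lambda)^\theta,B_i(\lambda')^\theta\}}
\le\frac{(\bar b_{max}e^{-\delta\varepsilon})^{\theta}\,|S|}{(\bar b_{min}e^{-\delta\varepsilon})^{\theta}\,|N_\varepsilon|}.
\]
The exponentials cancel, and near $0$ we have $|S|\le K\|\lambda-\lambda'\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Proposition \ref{prop:eq}, the equilibria are the fixed points in $\Lambda$ of the continuous map
\[
g(\lambda)=\frac{H\big(\gamma_2\delta\lambda+\kappa_2m(\lambda)\big)-\kappa_1m(\lambda)}{\gamma_1\delta}.
\]
Fix a closed ball $U\subseteq\Lambda^c$ centered at $0$. For parts b) and c), take it small enough that Lemma \ref{lemma:core}b) holds on $U$.

\emph{Proof of a).} Since $H$ is bounded, Lemma \ref{lemma:core}a) shows that $g\to0$ uniformly on $\Lambda^c$. Hence $g(\Lambda^c)\subseteq U$ for all large $\delta$, and Brouwer's theorem gives a fixed point in $U$.

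\emph{Proof of b).} For such $\delta$, any two fixed points $\lambda,\lambda'\in\Lambda^c$ lie in $U$. Since $H$ is nonexpansive,
\[
\|\lambda-\lambda'\|=\|g(\lambda)-g(\lambda')\|\le\left(\left|\frac{\gamma_2}{\gamma_1}\right|+\frac{C(|\kappa_1|+|\kappa_2|)}{|\gamma_1|\,\delta}\right)\|\lambda-\lambda'\| .
\]
For large $\delta$ the factor is less than one, so $\lambda=\lambda'$.

\emph{Proof of c).} Now $\kappa_1\ge0$ and $\gamma_1>0$. Let $\lambda\in\Lambda$ be any solution of \eqref{eq:main}, with largest coordinate $\lambda_i$ and smallest coordinate $\lambda_j$. Then $\Omega_i(\lambda)\supseteq\Omega_i(0)$ and $\Omega_j(\lambda)\subseteq\Omega_j(0)$, so $m_j(\lambda)-m_i(\lambda)\le\|m(0)\|$. Subtracting coordinate $j$ of \eqref{eq:main} from coordinate $i$ gives
\[
\gamma_1\delta\|\lambda\|\le\sup_z\|H(z)\|+\kappa_1\|m(0)\|=o(\delta).
\]
So for large $\delta$ every solution lies in $U$, and b) applies.
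\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

\begin{proof}
Identify $E$ with $\R$ through $z\mapsto z_1-z_2$. Then $\Lambda=(-d_2(y_1),d_1(y_2))$ and $m=\log(B_1/B_2)$, and the equilibria are the zeros of the continuous function
\[
f(t)=\gamma_1\delta t+\kappa_1m(t)-H\big(\gamma_2\delta t+\kappa_2m(t)\big).
\]
Fix $\rho>0$ with $[-\rho,\rho]\subset\Lambda$. Since $\gamma_1>0$, Lemma \ref{lemma:core}a) gives $f(-\rho)<0<f(\rho)$ for all large $\delta$. Fix such a $\delta$.

\emph{Proof of a).} As $t\uparrow d_1(y_2)$, the set $\Omega_2=\{x\in\X:d_1(x)-d_2(x)>t\}$ decreases to a subset of the null set $\{d_1-d_2=d_1(y_2)\}$, by Assumption \ref{ass:3}(b). Hence $m(t)\to+\infty$. As $\kappa_1<0$ and $H$ is bounded, $f(t)\to-\infty$. Likewise $f(t)\to+\infty$ at the left end of $\Lambda$. So $f$ has a zero below $-\rho$, one in $(-\rho,\rho)$, and one above $\rho$.

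\emph{Proof of b).} Let $\X$ be the unit disc, with $y_1=(-\frac12,0)$, $y_2=(\frac12,0)$ and $\bar b=\bar A_i=T_{ii}=1$. Let $r_i$ be the Euclidean distance to $y_i$, put $s=r_1-r_2\in[-1,1]$, and define the Lipschitz functions
\[
d_1=\tfrac12(r_1+r_2+s^3),\qquad d_2=\tfrac12(r_1+r_2-s^3).
\]
We check Assumption \ref{ass:3}. Since $\{d_1-d_2<c\}=\{r_1-r_2<c^{1/3}\}$, admissibility is inherited from the Euclidean distance. Part (b) holds because $|d_1-d_2|\le1=d_1(y_2)=d_2(y_1)$. Where $s\le0$ we have $0\le d_1-r_1=\frac12(s^3-s)\le1+s\le2r_1$, and elsewhere $d_1\ge\frac12$. So $d_1$ vanishes only at $y_1$ and satisfies (c). The case of $d_2$ is symmetric.

By symmetry, $m$, $H$ and $f$ are odd. From \eqref{eq:prices}, $H$ is smooth with
\[
H'(0)=\frac{1-T_{12}^{1-\sigma}}{1+T_{12}^{1-\sigma}} .
\]
As $\kappa_2-\kappa_1=(2\sigma-1)\alpha>0$, we can choose $T_{12}$, independently of $\rho$ and $\delta$, so large that $\kappa_1<\kappa_2H'(0)$.

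At a point $x=(x_1,x_2)$ with $x_1>0$ we have $0<s=2x_1/(r_1+r_2)\le2x_1$. Raising the weight from $0$ to $t>0$ therefore moves the strip $\{x\in\X:0<x_1<t^{1/3}/2\}$ from $\Omega_2$ to $\Omega_1$. Thus $m(t)\ge c_\delta\,t^{1/3}$ for small $t>0$, with $c_\delta>0$. As $t\downarrow0$, both $m(t)$ and $t/m(t)$ tend to zero, so
\[
f(t)/m(t)\to\kappa_1-\kappa_2H'(0)<0 .
\]
Hence $f$ is negative just to the right of $0$, and it has a zero $t^*\in(0,\rho)$. The three equilibria are $-t^*$, $0$ and $t^*$.
\end{proof}

\end{document}
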